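# Anatomy of Torsion on CM Abelian Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_g(d)$ be the largest order of the torsion subgroup of a $g$-dimensional CM abelian variety over a number field of degree $d$. For every $g$ we show that the average of $T_g(d)$ over $d\le x$ is $x^g/(\log x)^{1+o(1)}$. We also find the average of the largest order of a torsion point, the number of degrees in which the torsion is nearly as large as possible, and the number of groups that attain the maximum. These results rest on a divisibility theorem which is uniform in the CM algebra, the CM type, the endomorphism ring and the polarization.

## 1. Introduction

### 1.0. Terminology, notation and conventions

The letter $\ell$ is reserved for primes, and $n_\ell$ is the largest power of $\ell$ dividing $n$. The functions $\omega$ and $\Omega$ count prime factors without and with multiplicity.

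An abelian variety $A$ of dimension $g$ *has CM* if its geometric endomorphism algebra contains a commutative semisimple algebra of degree $2g$. We do not assume that $A$ is simple, or that its endomorphisms are defined over the ground field.

The dimension $g\ge1$ is fixed. *Bounded* means bounded in terms of $g$. Implied constants depend only on $g$ and on parameters declared to be fixed.

### 1.1. From $T_{\rm CM}(d)$ to $T_g(d)$

By Merel's theorem [Me], elliptic curves over number fields of degree $d$ have a largest torsion order $T(d)$. The published upper bounds for $T(d)$ are at least exponential in $d$; see [DS] for a conditional linear bound on its prime divisors. Much more is known about the maximum $T_{\rm CM}(d)$ over CM curves. Its upper order is $d\log\log d$ [Br, CP]. Bourdon, Clark and Pollack [BCP] showed that it is typically bounded, that its average is $x/(\log x)^{1+o(1)}$, and that $x/(\log x)^{1+o(1)}$ groups attain it in degrees up to $x$.

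Now let $A$ range over the $g$-dimensional CM abelian varieties over number fields $F$ of degree $d$, and put
$$T_g(d)=\max \#A(F)[\mathrm{tors}],\qquad e_g(d)=\max\ \exp A(F)[\mathrm{tors}].$$
Thus $T_1=T_{\rm CM}$.

Silverberg [Si1] bounded $e_g(d)$, and Gaudron and Rémond [GR] improved her bound. Clark, Milosevic and Pollack [CMP] proved that $T_g(d)$ is bounded outside a set of degrees of arbitrarily small density. For a single CM abelian variety, Ribet [Ri] estimated the degrees of the division fields, and Ratazzi [Ra] found the optimal exponent for the growth of torsion. The constants in these last two works depend on the variety, so they give no estimate for $T_g(d)$.

We should say plainly what is not proved here. The central problem of the subject, to show that $T(d)=d^{1+o(1)}$, is left open. So are the conjecture of [BCP] on prime power Olson degrees and, for $g\ge2$, the average of $T_g$ over odd degrees. What we prove is that the unrestricted average and the count of maximal groups in [BCP] have analogues in every dimension.

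### 1.2. Anatomy of $T_g(d)$

We begin with the average order.

**Theorem 1.1.** *As $x\to\infty$:*

1. $\displaystyle \frac1x\sum_{d\le x}T_g(d)=\frac{x^g}{(\log x)^{1+o(1)}}$;
2. $\displaystyle \frac1x\sum_{d\le x}e_g(d)=\frac{x}{(\log x)^{1+o(1)}}$.

The power of the logarithm does not depend on $g$. The reason is that the degrees carrying very large torsion are equally sparse in every dimension.

**Theorem 1.2.** *For each fixed $B\ge0$,*
$$\#\{d\le x: T_g(d)\ge x^g/(\log x)^B\}=\frac{x}{(\log x)^{1+o(1)}}.$$

Let $\mathcal M_g(d)$ be the set of isomorphism classes of groups of order $T_g(d)$ that occur as the torsion subgroup of a $g$-dimensional CM abelian variety in degree $d$.

**Theorem 1.3.** *As $x\to\infty$,*
$$\#\bigcup_{d\le x}\mathcal M_g(d)=\frac{x}{(\log x)^{1+o(1)}}.$$

For $g=1$, Theorems 1.1(1) and 1.3 are Theorems 1.2(i) and 1.5 of [BCP].

### 1.3. Algebraic results

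We follow the plan of [BCP]. First we show that large torsion forces the degree to have a large divisor built from shifted primes. Then we count such degrees using ideas from Erdős's work on totients [Er]. The first step is the following theorem.

**Theorem 1.4.** *There is a positive integer $c=c(g)$, and for each prime $\ell$ there is a set $\mathcal U_\ell$ of at most $c$ positive integers, with the following properties. Every $u\in\mathcal U_\ell$ satisfies*
$$\ell\nmid u,\qquad u\le\ell^{2g},\qquad \ell-1\mid cu.$$
*Put $\Lambda_\ell=\{u\ell^a:u\in\mathcal U_\ell,\ a\ge0\}$. Let $A$ be a $g$-dimensional CM abelian variety over a number field $F$ of degree $d$, and let $A(F)[\mathrm{tors}]$ have order $n$ and exponent $m$. Then:*

1. *There are $\lambda_\ell\in\Lambda_\ell$, for $\ell\mid n$, such that $\prod\lambda_\ell\mid cd$ and $n_\ell\le c\lambda_\ell^{\,g}$.*
2. *There are $\lambda'_\ell\in\Lambda_\ell$, for $\ell\mid m$, such that $\prod\lambda'_\ell\mid cd$ and $m_\ell\le c\lambda'_\ell$.*

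Part (2) is a divisibility of the kind used in [CMP] and is included for completeness. The work is in part (1). Since the CM algebra varies, its ramified primes cannot be absorbed into a constant, and losing a factor of $\ell$ at such a prime would ruin Theorem 1.1. We avoid this loss by using the symmetry of the characters of tame inertia in a rational representation (Lemma 2.4).

In the analytic step, a weighted Hölder inequality replaces the four cases of [BCP, §7]. It also absorbs the factor $c^{\omega(n)}$ that results from multiplying the local bounds in Theorem 1.4.

## 2. Divisibility requirements for rational torsion

### 2.1. The reflex norm

Let $A$ and $F\subset\mathbb C$ be as in Theorem 1.4. Choose a product $E$ of CM fields, of total degree $2g$, in the geometric endomorphism algebra of $A$.

Let $M\subset\mathbb C$ be generated by the images of $E$. Put $\Gamma=\mathrm{Gal}(M/\mathbb Q)$ and $\Sigma=\mathrm{Hom}(E,M)$. Then $\#\Sigma=2g$ and $\#\Gamma\mid(2g)!$. Complex conjugation $\iota$ is central in $\Gamma$, and the CM type $\Phi$ of $A$ satisfies $\Sigma=\Phi\sqcup\iota\Phi$.

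For $\tau\in\Sigma$ and $\gamma\in\Gamma$, let $\varepsilon(\tau,\gamma)$ be $1$ if $\tau\in\gamma\Phi$ and $0$ otherwise. Then
$$\varepsilon(\iota\tau,\gamma)=\varepsilon(\tau,\iota\gamma)=1-\varepsilon(\tau,\gamma),\qquad \varepsilon(\delta\tau,\delta\gamma)=\varepsilon(\tau,\gamma)\quad(\delta\in\Gamma).\tag{2.1}$$
In particular each row of the matrix $\varepsilon$ contains exactly $h=\#\Gamma/2$ ones.

The reflex norm $N:M^\times\to E^\times$ and its differential $t:M\to E$ are given by
$$\tau(N(y))=\prod_{\gamma}\gamma(y)^{\varepsilon(\tau,\gamma)},\qquad \tau(t(y))=\sum_\gamma\varepsilon(\tau,\gamma)\gamma(y).$$
Both maps extend to completions and preserve integrality. On scalars, $N(s)=s^h$ and $t(s)=hs$.

Let $F'=M\cdot F(A[3])$, an extension of $F$ of bounded degree. All endomorphisms of $A$ are defined over $F'$ [Si2]. Each $V_\ell A$ is free of rank one over $E\otimes\mathbb Q_\ell$. So $\mathrm{Gal}(\overline{\mathbb Q}/F')$ acts on the torsion through a homomorphism $\rho$ with values in $\widehat{\mathcal O}_E^\times$. Let $G$ be its image.

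We normalize the Artin map so that uniformizers go to geometric Frobenius elements.

**Proposition 2.1** (Main theorem of complex multiplication, [Mi, Theorem 9.10]). *If $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/F')$ restricts on $M^{\rm ab}$ to the Artin symbol of a finite idele $s$ of $M$, then $\rho(\sigma)=\alpha N(s)$ for some $\alpha\in E^\times$.*

**Lemma 2.2.** *The group $U=\{s\in\widehat{\mathcal O}_M^\times:N(s)\in G\}$ has index dividing $c_0d$ in $\widehat{\mathcal O}_M^\times$, where $c_0$ depends only on $g$.*

*Proof.* Let $U_0$ consist of the $s\in\widehat{\mathcal O}_M^\times$ whose Artin symbol is trivial on $F'\cap M^{\rm ab}$. Its index divides $[F':\mathbb Q]$.

If $s\in U_0$, its symbol extends to some $\sigma$ fixing $F'$, and $\rho(\sigma)=\alpha N(s)$. Since $\rho(\sigma)$ and $N(s)$ are units, so is $\alpha$. Both $\rho(\sigma)\overline{\rho(\sigma)}$ and $N(s)\overline{N(s)}=N_{M/\mathbb Q}(s)$ equal the cyclotomic character of $\sigma$. Hence $\alpha\bar\alpha=1$, and $\alpha$ lies in the group $\mu(E)$ of roots of unity.

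It follows that $U_0/(U\cap U_0)$ embeds in $\mu(E)G/G$. Both $\#\mu(E)$ and $[F':F]$ are bounded, which proves the lemma. ∎

Fix $\ell$ and write $\mathcal O=\mathcal O_E\otimes\mathbb Z_\ell$ and $\mathcal O'=\mathcal O_M\otimes\mathbb Z_\ell$. For an ideal $\mathfrak a\subset\mathcal O$ of finite index, let $\lambda(\mathfrak a)$ be the order of the image of
$$N:\mathcal O'^\times\longrightarrow(\mathcal O/\mathfrak a)^\times .$$

Let $J_\ell\subset\mathcal O$ be the $\mathbb Z_\ell$-span of the elements $\xi_\ell-1$, where $\xi_\ell$ is the $\ell$-component of $\xi\in G$. Put $\mathfrak a_\ell=J_\ell\mathcal O$. By Lemma 2.2, $J_\ell$ contains a nonzero scalar, so $\mathfrak a_\ell$ has finite index. The group $U$ maps trivially to each $(\mathcal O/\mathfrak a_\ell)^\times$. Therefore
$$\prod_{\ell\mid n}\lambda(\mathfrak a_\ell)\ \Big|\ c_0d.\tag{2.2}$$

The next lemma removes all dependence on the endomorphism ring.

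**Lemma 2.3.** *We have $n_\ell\ll\#(\mathcal O/\mathfrak a_\ell)$. If $\ell>2g$, then $n_\ell\le\#(\mathcal O/\mathfrak a_\ell)$.*

*Proof.* Every $y\in J_\ell$ preserves $T_\ell A$ and kills $A(F')[\ell^\infty]$. If $y$ is not a zero divisor, its kernel on $V_\ell A/T_\ell A$ has order $|\det y|_\ell^{-1}=\#(\mathcal O/y\mathcal O)$. So $n_\ell\le\#(\mathcal O/y\mathcal O)$.

The ring $\mathcal O$ has at most $2g$ maximal ideals $\mathfrak l$. For each of them, $J_\ell\cap\mathfrak l\mathfrak a_\ell$ has index at least $\ell$ in $J_\ell$. If $\ell>2g$, these subgroups do not cover $J_\ell$, so some $y\in J_\ell$ generates $\mathfrak a_\ell$.

If $\ell\le2g$, fix $j$ with $2^j>2g$. For each $\mathfrak l$, the elements $y\in J_\ell$ with $\mathrm{ord}_{\mathfrak l}(y)\ge \mathrm{ord}_{\mathfrak l}(\ell^j\mathfrak a_\ell)$ form a subgroup of index at least $\ell^j$. An element $y$ outside all these subgroups satisfies $y\mathcal O\supset\ell^j\mathfrak a_\ell$. ∎

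### 2.2. The local inequality

Embed $M$ in $\mathbb C_\ell$, and normalize the valuation by $v(\ell)=1$. Let $W$ be the ring of integers of the completed maximal unramified extension of $\mathbb Q_\ell$. Let $R$ be the ring of integers of $M\cdot W[1/\ell]$, and let $I\subset\Gamma$ be the inertia group, of order $e$. Then
$$\mathcal O\otimes W=\{y\in R^\Sigma:y_{i\tau}=i(y_\tau)\ \text{for } i\in I\},\qquad \mathcal O'\otimes W=\{y\in R^\Gamma:y_{i\gamma}=i(y_\gamma)\ \text{for } i\in I\}.$$
Lengths of $\mathbb Z_\ell$-modules may be computed after tensoring with $W$.

An ideal $\mathfrak b\subset\mathcal O$ of finite index has *exponents* $b(\tau)=\min_{y\in\mathfrak b}v(\tau(y))$. The ideal $\mathfrak b\otimes W$ is defined by the inequalities $v(y_\tau)\ge b(\tau)$, and
$$\#(\mathcal O/\mathfrak b)=\ell^{\sum_\tau b(\tau)}.$$
The *support* of $\mathfrak b$ is $\{\tau:b(\tau)>0\}$. We write $\mathfrak r$ for the Jacobson radical of $\mathcal O'$.

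Put $p(\tau,\gamma)=\sum_{i\in I}\varepsilon(\tau,i\gamma)$. By (2.1), this depends only on $I\tau$ and $I\gamma$, and
$$p(\iota\tau,\gamma)=p(\tau,\iota\gamma)=e-p(\tau,\gamma).\tag{2.3}$$
For nonempty $S\subset\Sigma$, let $r(S)$ be the rank over $\mathbb Q$ of the matrix $(p(\tau,\gamma))_{\tau\in S,\gamma\in\Gamma}$. By (2.3) its column space contains the constant vectors, so $r(S)\ge1$.

Call $\ell$ *large* if it exceeds a bound, depending only on $g$, which ensures the following.

- We have $\ell>(2g)!+1$.
- The prime $\ell$ divides no nonzero minor of the matrix $p$.
- Every nonzero sum of at most $e$ roots of unity of order dividing $e$ is an $\ell$-adic unit.

Such a bound exists because there are only boundedly many such matrices and sums.

**Lemma 2.4.** *Let $\ell$ be large. Let $\mathfrak b\supset\ell\mathcal O$ be an ideal with support $S$ and $\#(\mathcal O/\mathfrak b)>\ell^g$. Then either $r(S)\ge2$ or $t(\mathfrak r)\not\subset\mathfrak b$.*

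*Proof.* We have $b(\tau)\le1$ for all $\tau$, and $\sum b(\tau)>g$. So $\#S>g$, and $S$ contains a pair $\tau_0,\iota\tau_0$. Also $b(\tau_1)>1/2$ for some $\tau_1$.

Suppose that $r(S)=1$. Then every column of $p$ is constant on $S$. Applying (2.3) to $\tau_0$ shows that this constant is $e/2$. Hence the function $f(i)=\varepsilon(\tau_1,i)$ on $I$ has sum $e/2$ and is not constant.

The ramification is tame, so $R=W[\pi]$ with $\pi^e=\ell$. We have $i(\pi)=\theta(i)\pi$ for a faithful character $\theta$ of $I$. Since $f$ is not constant, the sum
$$\widehat f(k)=\sum_{i\in I}f(i)\theta(i)^k$$
is nonzero for some $1\le k\le e-1$. Since $f$ is rational valued, $\widehat f(e-k)$ is a Galois conjugate of $\widehat f(k)$. We may therefore assume that $k\le e/2$. As $\ell$ is large, $\widehat f(k)$ is a unit.

Define $y\in\mathfrak r\otimes W$ by $y_i=i(\pi^k)$ for $i\in I$ and $y_\gamma=0$ for $\gamma\notin I$. Then $t(y)_{\tau_1}=\pi^k\widehat f(k)$ has valuation $k/e\le1/2<b(\tau_1)$. Thus $t(y)\notin\mathfrak b\otimes W$. ∎

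**Lemma 2.5.** *Let $\mathfrak a\subsetneq\mathcal O$ have finite index and support $S$, and let $u$ be the prime-to-$\ell$ part of $\lambda(\mathfrak a)$. Then*
$$\ell^{r(S)}\ll u\le\ell^{2g},\qquad \ell-1\mid hu.$$
*For given $\ell$ and $g$, there are only boundedly many possible values of $u$.*

*Proof.* The number $u$ is the order of the image of
$$(\mathcal O'/\mathfrak r)^\times\longrightarrow(\mathcal O/\sqrt{\mathfrak a})^\times .$$
This is the map on $\mathbb F_\ell$-points induced by a homomorphism of tori. Over $\overline{\mathbb F}_\ell$ the coordinates of the two tori are indexed by $I\backslash\Gamma$ and $I\backslash S$, and the homomorphism has exponent matrix $p$. Frobenius permutes the coordinates. The matrix and the two permutations determine $u$, and there are boundedly many choices for them.

Let $s=\#(I\backslash\Gamma)$. The source has at least $(\ell-1)^s$ points. The kernel is a group of multiplicative type of dimension $s-r(S)$ with boundedly many components, so it has $O(\ell^{s-r(S)})$ points. This gives the lower bound for $u$. The upper bound holds because the target has at most $\ell^{2g}$ elements.

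Finally, the image contains the $h$th powers of $\mathbb F_\ell^\times$, so $\ell-1\mid hu$. ∎

**Proposition 2.6.** *For every prime $\ell$ and every ideal $\mathfrak a\subset\mathcal O$ of finite index,*
$$\#(\mathcal O/\mathfrak a)\ll\lambda(\mathfrak a)^g.$$

*Proof.* We may assume that $\mathfrak a\ne\mathcal O$. Let $a(\tau)$ be its exponents.

**Case I: $\ell$ is large.** For $j\ge0$ put
$$\mathfrak b_j=\{y\in\mathcal O:\ell^jy\in\mathfrak a+\ell^{j+1}\mathcal O\}.$$
This ideal contains $\ell\mathcal O$ and has exponents $b_j(\tau)=\min\{1,\max\{0,a(\tau)-j\}\}$. Write $S_j$ for its support and $\beta_j=\sum_\tau b_j(\tau)$. Then $\beta_j\le2g$ and $\sum_j\beta_j=\sum_\tau a(\tau)$.

Let $U^0=\mathcal O'^\times$, and let $U^j=1+\ell^j\mathcal O'$ for $j\ge1$. Let $q_j$ be the order of $N(U^j)$ modulo $\mathfrak a+\ell^{j+1}\mathcal O$. Since $N(U^{j+1})$ is trivial modulo this ideal,
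$$\lambda(\mathfrak a)\ge\prod_{j\ge0}q_j.$$
It suffices to prove that $q_j\ge\ell^{\beta_j/g}$ for $j\ge1$, and that $q_0\gg\ell^{\beta_0/g}$.

Let $j\ge1$, and assume $\beta_j>0$. We have
$$N(1+\ell^jy)\equiv1+\ell^jt(y)\pmod{\ell^{j+1}}.$$
So $q_j$ is the order of the image of $t(\mathcal O')$ in $\mathcal O/\mathfrak b_j$. This image contains the unit $t(1)=h$, whence $q_j\ge\ell$. That is enough when $\beta_j\le g$.

When $\beta_j>g$ we apply Lemma 2.4.

- Suppose $r(S_j)\ge2$. The map $t$ sends the indicator function of $I\gamma$ to the column $p(\cdot,\gamma)$. These columns span a space of dimension at least $2$ modulo $\sqrt{\mathfrak b_j}\otimes W$.
- Suppose $t(\mathfrak r)\not\subset\mathfrak b_j$. Then the image contains a nonzero nilpotent element as well as a unit.

In either case $q_j\ge\ell^2\ge\ell^{\beta_j/g}$.

Now let $j=0$. By Lemma 2.5, the prime-to-$\ell$ part of $q_0$ is $\gg\ell^{r(S_0)}$. Since $e<\ell-1$, the logarithm identifies principal units with the radical, in both $\mathcal O'$ and $\mathcal O$. It preserves the valuations of $y-1$ and carries $N$ to $t$. So the $\ell$-part of $q_0$ is the order of $t(\mathfrak r)$ modulo $\mathfrak b_0$. Thus $q_0\gg\ell$ always, and Lemma 2.4 gives $q_0\gg\ell^2$ when $\beta_0>g$.

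**Case II: $\ell$ is bounded.** Order $\Sigma$ so that $a(\tau_1)\ge\dots\ge a(\tau_{2g})$. Among $\tau_1,\dots,\tau_{g+1}$ there is a complex conjugate pair. Hence one of these embeddings, say $\tau'$, has a row of $\varepsilon$ different from that of $\tau_1$. Both rows contain $h$ ones, so they contain a $2\times2$ identity submatrix. Moreover
$$\sum_\tau a(\tau)\le g\,(a(\tau_1)+a(\tau')).\tag{2.4}$$

Put $L=t(\ell^2\mathcal O')$. Taking logarithms on $1+\ell^2\mathcal O'$ gives $\lambda(\mathfrak a)\ge\#(L/L\cap\mathfrak a)$. Write $R_{\ge a}=\{y\in R:v(y)\ge a\}$. The embeddings $\tau_1$ and $\tau'$ induce a map
$$(L/L\cap\mathfrak a)\otimes_{\mathbb Z_\ell}R\longrightarrow R/R_{\ge a(\tau_1)}\oplus R/R_{\ge a(\tau')}.$$

Let $\Delta$ be the discriminant of $\mathcal O'$. The image of $\mathcal O'\otimes R$ in $R^\Gamma$ contains $\Delta R^\Gamma$. Because of the identity submatrix, the cokernel of the displayed map is killed by $\ell^2\Delta$. Since $\ell$ and $[M:\mathbb Q]$ are bounded, so is $v(\Delta)$. Comparing lengths gives
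$$\lambda(\mathfrak a)\gg\ell^{a(\tau_1)+a(\tau')},$$
and (2.4) completes the proof. ∎

**Remark 2.1.** The exponent $g$ cannot be lowered, whatever the CM type. If $I=\{1,\iota\}$ and $\mathfrak a$ is the radical of $\mathcal O$, then $\#(\mathcal O/\mathfrak a)=\ell^g$, while $p$ is identically $1$ and $\lambda(\mathfrak a)\le\ell-1$.

*Proof of Theorem 1.4.* For (1), take $\lambda_\ell=\lambda(\mathfrak a_\ell)$. The divisibility is (2.2), and the inequality follows from Lemma 2.3 and Proposition 2.6.

If $\ell>2g$ and $\ell\mid n$, then $\mathfrak a_\ell\ne\mathcal O$ by Lemma 2.3. For $\ell>2g$ we put into $\mathcal U_\ell$ all the values of $u$ allowed by Lemma 2.5. For $\ell\le2g$ we put in all integers up to $\ell^{2g}$ that are prime to $\ell$.

For (2), note that the index of $U\cap\widehat{\mathbb Z}^\times$ in $\widehat{\mathbb Z}^\times$ divides $c_0d$. If $s$ lies in this subgroup, then the scalar $s^h$ belongs to $G$, so $s^h\equiv1\pmod m$. Hence the number of $h$th powers in $(\mathbb Z/m\mathbb Z)^\times$ divides $c_0d$.

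Let $\lambda'_\ell$ be the number of $h$th powers in $(\mathbb Z/m_\ell\mathbb Z)^\times$. Then $\lambda'_\ell\ge m_\ell/(4h)$, and its prime-to-$\ell$ part is $(\ell-1)/\gcd(h,\ell-1)$. We add these values, for all possible $h$, to $\mathcal U_\ell$. Any sufficiently divisible $c$ now has the required properties. ∎

## 3. Proofs of Theorems 1.1 and 1.2: Averages and large values

### 3.1. Degrees with a large special divisor

A *pattern* is a family $\boldsymbol\lambda=(\lambda_\ell)_{\ell\in P}$, where $P$ is a finite set of primes and $\lambda_\ell\in\Lambda_\ell$. Its *size* and *weight* are
$$|\boldsymbol\lambda|=\prod_{\ell\in P}\lambda_\ell,\qquad w(\boldsymbol\lambda)=\prod_{\ell\in P}(2+\mathrm{ord}_\ell\lambda_\ell).$$
Since $w(\boldsymbol\lambda)\ge2^{\#P}$, any fixed constant raised to the power $\#P$ is at most a fixed power of the weight.

We need one fact about shifted primes, which goes back to [Er].

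**Lemma 3.1.** *For fixed $0<z<1$, the series $\sum_\ell z^{\Omega(\ell-1)}/\ell$ converges.*

*Proof.* Let $\mathcal Q$ be any set of odd primes up to $\sqrt y$. By Brun's sieve, the number of primes $\ell\le y$ for which $\ell-1$ has no prime factor in $\mathcal Q$ is
$$\ll\frac y{\log y}\prod_{q\in\mathcal Q}\Big(1-\frac1q\Big),$$
uniformly in $\mathcal Q$.

Choose $\mathcal Q$ at random, including each odd prime up to $\sqrt y$ independently with probability $1-z$. A given $\ell$ is counted with probability at least $z^{\Omega(\ell-1)}$. Taking expectations gives
$$\sum_{\ell\le y}z^{\Omega(\ell-1)}\ll y/(\log y)^{2-z}.$$
The lemma follows by partial summation. ∎

**Lemma 3.2.** *Fix $K\ge0$ and $0<z<1$. There is a constant $C=C(g,K)$ such that, for $x\ge2$,*
$$\sum_{|\boldsymbol\lambda|\le x}w(\boldsymbol\lambda)^K\ll x(\log x)^C,\qquad \sum_{|\boldsymbol\lambda|\le x}w(\boldsymbol\lambda)^Kz^{\Omega(|\boldsymbol\lambda|)}\ll\frac x{\log x}.$$

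*Proof.* We adapt the usual estimate for nonnegative multiplicative functions [HT, Chapter 0], allowing $z=1$ as well. Put $f_\ell(\lambda)=(2+\mathrm{ord}_\ell\lambda)^Kz^{\Omega(\lambda)}$ and $f(\boldsymbol\lambda)=\prod f_\ell(\lambda_\ell)$.

An element $\lambda=u\ell^a$ of $\Lambda_\ell$ satisfies $\lambda\ge\ell^{a+1}/(2c)$ and $\Omega(\lambda)\ge\Omega(\ell-1)-\Omega(c)$. Together with Chebyshev's estimate, this gives
$$\sum_\ell\ \sum_{\substack{\lambda\in\Lambda_\ell\\ \lambda\le y}}f_\ell(\lambda)\log\lambda\ll y\quad(y\ge1),\qquad \sum_{\lambda\in\Lambda_\ell}\frac{f_\ell(\lambda)}\lambda\ll\frac{z^{\Omega(\ell-1)}}\ell.\tag{3.1}$$

If $|\boldsymbol\lambda|\le x$, then $\log x\le x/|\boldsymbol\lambda|+\sum_{\ell\in P}\log\lambda_\ell$. Multiply by $f(\boldsymbol\lambda)$ and sum. In the second term, remove the entry $\lambda_\ell$ from the pattern and apply the first estimate in (3.1). We obtain
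$$(\log x)\sum_{|\boldsymbol\lambda|\le x}f(\boldsymbol\lambda)\ll x\sum_{|\boldsymbol\lambda|\le x}\frac{f(\boldsymbol\lambda)}{|\boldsymbol\lambda|}\le x\prod_{\ell\le2cx}\Big(1+O\Big(\frac{z^{\Omega(\ell-1)}}\ell\Big)\Big).$$
When $z=1$ the product is at most a power of $\log x$. When $z<1$ it is bounded, by Lemma 3.1. ∎

**Proposition 3.3.** *Fix $K,B\ge0$ and $\epsilon>0$. Let $\mathcal D$ be a set of integers in $[1,x]$. Suppose that each $d\in\mathcal D$ is assigned a pattern $\boldsymbol\lambda(d)$ such that*
$$|\boldsymbol\lambda(d)|\ \text{ divides }\ cd,\qquad |\boldsymbol\lambda(d)|\,w(\boldsymbol\lambda(d))^K\ge x/(\log x)^B.$$
*Then, for large $x$,*
$$\sum_{d\in\mathcal D}w(\boldsymbol\lambda(d))^K\ll\frac x{(\log x)^{1-\epsilon}}.$$

*Proof.* Fix a large $q$, and put $q'=q/(q-1)$ and $z=(2/3)^{1/q}$. Since $\Omega(|\boldsymbol\lambda(d)|)\le\Omega(d)+\Omega(c)$, Hölder's inequality bounds our sum by a constant times
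$$\Big(\sum_{d\le x}(3/2)^{\Omega(d)}\Big)^{1/q}\Big(\sum_{d\in\mathcal D}w(\boldsymbol\lambda(d))^{Kq'}z^{q'\Omega(|\boldsymbol\lambda(d)|)}\Big)^{1/q'}.\tag{3.2}$$
The first inner sum is $\ll x(\log x)^{1/2}$ [HT, Chapter 0].

We group the second inner sum by patterns. A pattern $\boldsymbol\lambda$ is assigned to at most $cx/|\boldsymbol\lambda|$ degrees. Put $X=x/(\log x)^B$.

The range $X<|\boldsymbol\lambda|\le cx$ is covered by $O(\log\log x)$ dyadic intervals. By Lemma 3.2, each contributes $O(x/\log x)$.

If $|\boldsymbol\lambda|\le X$, the hypothesis gives $1/|\boldsymbol\lambda|\le w(\boldsymbol\lambda)^K/X$. By Lemma 3.2, these patterns contribute at most
$$\frac{cx}X\sum_{|\boldsymbol\lambda|\le X}w(\boldsymbol\lambda)^{K(q'+1)}z^{q'\Omega(|\boldsymbol\lambda|)}\ll\frac x{\log x}.$$

Hence (3.2) is $\ll x(\log x)^{-1+3/(2q)}\log\log x$. Taking $q>2/\epsilon$ proves the proposition. ∎

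### 3.2. The upper bounds

Fix $K$ with $2^K\ge c$. Apply Theorem 1.4(1) to a variety attaining $T_g(d)$. This gives a pattern $\boldsymbol\lambda(d)$, whose primes are those dividing $T_g(d)$, with
$$|\boldsymbol\lambda(d)|\ \text{ dividing }\ cd,\qquad T_g(d)\le w(\boldsymbol\lambda(d))^K\,|\boldsymbol\lambda(d)|^g.\tag{3.3}$$

*Proof of the upper bound in Theorem 1.2.* If $T_g(d)\ge x^g/(\log x)^B$, then (3.3) gives
$$|\boldsymbol\lambda(d)|\,w(\boldsymbol\lambda(d))^K\ge T_g(d)^{1/g}\ge x/(\log x)^B.$$
Now apply Proposition 3.3, noting that every weight is at least $1$. ∎

*Proof of the upper bounds in Theorem 1.1.* The degrees with $T_g(d)<x^g/\log x$ contribute at most $x^{g+1}/\log x$ to $\sum_{d\le x}T_g(d)$. The remaining degrees satisfy the hypothesis of Proposition 3.3 with $B=1$. For them, (3.3) gives $T_g(d)\le(cx)^gw(\boldsymbol\lambda(d))^K$. So they contribute $O(x^{g+1}/(\log x)^{1-\epsilon})$.

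For $e_g(d)$, use Theorem 1.4(2) and repeat the argument with the exponent $g$ replaced by $1$. ∎

### 3.3. The lower bounds

As in [BCP], these come from curves with $j$-invariant $0$.

**Proposition 3.4** ([CCS, Theorem 1(a)]). *If $\ell\equiv1\pmod3$ is prime, then some elliptic curve with $j=0$ has a point of order $\ell$ over a number field of degree $(\ell-1)/3$.*

*Proof of the lower bounds in Theorems 1.1 and 1.2.* Put
$$\mathcal D_0=\{(\ell-1)/3:\ x<\ell\le3x,\ \ell\equiv1\!\!\pmod 3\}.$$
Then $\mathcal D_0\subset[1,x]$ and $\#\mathcal D_0\gg x/\log x$. Taking the $g$th power of the curve in Proposition 3.4 shows that $T_g(d)\ge x^g$ and $e_g(d)\ge x$ for every $d\in\mathcal D_0$. All three lower bounds follow. ∎

## 4. Proof of Theorem 1.3: Distribution of maximal torsion subgroups

Say that a finite abelian group $H$ *fits* the pattern $\boldsymbol\lambda=(\lambda_\ell)_{\ell\in P}$ if the following hold.

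- The group $H$ can be generated by $2g$ elements.
- Every prime dividing $\#H$ lies in $P$.
- We have $(\#H)_\ell\le c\lambda_\ell^{\,g}$ for all $\ell\in P$.

The $\ell$-part of such a group is determined by $2g$ exponents. Since $u\le\ell^{2g}$ for $u\in\mathcal U_\ell$, each exponent is at most $\log_2c+g(2g+\mathrm{ord}_\ell\lambda_\ell)$. So we can fix $K$, depending only on $g$, such that at most $w(\boldsymbol\lambda)^K$ groups fit $\boldsymbol\lambda$. We also require that $2^K\ge2c^2$.

*Proof of the upper bound.* All groups in $\mathcal M_g(d)$ have the same order, so they all fit the pattern $\boldsymbol\lambda(d)$ chosen in §3.2. Let $C$ be the constant of Lemma 3.2, and put $B=C+1$.

By that lemma, only $O(x/\log x)$ groups fit some pattern of size at most $x/(\log x)^B$.

Every other group in the union belongs to $\mathcal M_g(d)$ for some $d\le x$ with $|\boldsymbol\lambda(d)|>x/(\log x)^B$. Their number is at most the sum of $w(\boldsymbol\lambda(d))^K$ over these $d$. By Proposition 3.3, this is $O(x/(\log x)^{1-\epsilon})$. ∎

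*Proof of the lower bound.* We show that $T_g$ takes many distinct values on the set $\mathcal D_0$ of §3.3.

Let $\nu(n)$ be the number of $d\le x$ with $T_g(d)=n$. For each such $d$, the pattern $\boldsymbol\lambda(d)$ has one entry $\lambda_\ell\ge(n_\ell/c)^{1/g}$ for each $\ell\mid n$, and no other entries. The reciprocals of the elements $\lambda\ge y$ of $\Lambda_\ell$ sum to at most $2c/y$. Therefore
$$\nu(n)\le cx\prod_{\ell\mid n}2c\,(c/n_\ell)^{1/g}\le c\,(2c^2)^{\omega(n)}\frac x{n^{1/g}}.$$

For $d\in\mathcal D_0$ we have $T_g(d)\ge x^g$, and so $\nu(T_g(d))\le c\,w(\boldsymbol\lambda(d))^K$. By (3.3), Proposition 3.3 applies to $\mathcal D_0$ with $B=0$. It gives
$$\sum_{d\in\mathcal D_0}\nu(T_g(d))\ll\frac x{(\log x)^{1-\epsilon}}.$$
The Cauchy–Schwarz inequality now yields
$$\#T_g(\mathcal D_0)\ge\frac{(\#\mathcal D_0)^2}{\sum_{d\in\mathcal D_0}\nu(T_g(d))}\gg\frac x{(\log x)^{1+\epsilon}}.$$
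Groups of different orders are not isomorphic, and $\epsilon>0$ is arbitrary. This completes the proof. ∎
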